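\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\img}{Im}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\begin{document}
\title{On the stability manifold of the cotangent bundle of $\bP^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We give a short proof of Okada's theorem that the stability manifold of
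 the cotangent bundle of $\bP^{1}$ is connected. It works directly with
 bounded $t$-structures, and needs no classification of spherical
 objects or of torsion pairs.
\end{abstract}

\section{Introduction}

Bridgeland \cite{Br1} attached to a triangulated category $\cT$ a complex
manifold $\Stab(\cT)$ of stability conditions. When $\cT$ consists of the
complexes on the cotangent bundle of $\bP^{1}$ that are supported on the
zero section, one component of this manifold is described in \cite{Br3}.
Okada \cite{Ok} proved that there is no other.

Ishii, Ueda, and Uehara \cite{IUU} proved connectedness for all
$A_{n}$-singularities. Both \cite{Ok} and \cite{IUU} rest on the study of
spherical objects in \cite{IU}. Macr\`i, Mehrotra, and Stellari
\cite{MMS} gave a simpler proof for the cotangent bundle of $\bP^{1}$,
based on the results of \cite{HMS} on K3 categories. For the
$2$-Calabi-Yau categories of finite Dynkin quivers, the proofs in
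\cite{BDL} and \cite{HW} use autoequivalences to shrink the range of
phases or degrees that an object occupies; finite type guarantees that the
process stops. The work closest to ours is that of Shimpi \cite{Sh2}, who
extends this method to crepant contractions of one curve in dimensions two
and three. He classifies the complexes without negative self-extensions,
using his classification \cite{Sh1} of all tilts of the standard heart,
and deduces connectedness.

Our proof needs none of these classifications. Given a heart $\cB$, we
move it by autoequivalences so that the standard heart occupies as few
$\cB$-degrees as possible. If more than one degree is needed, the Euler
sequence forces all line bundles on the zero section into the same range
of degrees, and their rigidity shows that this range is a single degree.
The central charge then gives a contradiction. No stable factors, spectral
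sequences, twist functors, or deformation theorem enter the argument.
Beyond generalities on $t$-structures and coherent sheaves, we use Serre
duality, the McKay equivalence for $\bZ_{2}$, and the basic facts recalled
in Section \ref{sec:def}.

Section \ref{sec:general} proves two general lemmas. Section
\ref{sec:cot} applies them to the cotangent bundle of $\bP^{1}$ and ends
with the connectedness, Theorem \ref{thm:main}.

\subsubsection*{Acknowledgment}
The idea of minimizing a range of degrees comes from \cite{BDL},
\cite{HW}, and \cite{Sh2}. Corollary \ref{cor:simple} is a variant of the
vanishing of morphisms from top to bottom cohomology used in \cite{HW} and
\cite{Sh2}, and Proposition \ref{prop:hearts} is a dichotomy of the kind
found in \cite{Sh1} and \cite{Sh2}. Lemma \ref{lem:Mukai} is the rigid
case of Mukai's lemma (\cite{Mu}, \cite{Br2}, \cite{HMS}), and its use on
cohomology sheaves follows \cite{IU}. Lemma \ref{lem:invariant} is
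essentially in \cite{Br3}. All of these are proved below. What we offer as
new is the proof of Proposition \ref{prop:hearts} from two applications of
Lemma \ref{lem:ends}.

\subsection{Definitions}\label{sec:def}
Let $\cT$ be a $\bC$-linear triangulated category with finite-dimensional
morphism spaces and Grothendieck group $K(\cT)$. We write
$\Hom^{i}(E,F)=\Hom(E,F[i])$.

\subsubsection{Hearts}
All $t$-structures are bounded. A heart $\cA$ has cohomology functors
$H^{i}_{\cA}$. Let $\cA^{[a,b]}$ consist of the objects $E$ with
$H^{i}_{\cA}(E)=0$ for $i\notin[a,b]$, and define $\cA^{\leq b}$ and
$\cA^{\geq a}$ likewise. These subcategories are closed under extensions.
The functor $H^{i}_{\cA}$ induces an isomorphism
\begin{equation}\label{eq:hom}
 \Hom(E,F)\cong\Hom(H^{i}_{\cA}(E),H^{i}_{\cA}(F))
 \quad\text{for }E\in\cA^{\leq i},\ F\in\cA^{\geq i}.
\end{equation}
If one heart contains another, then they are equal.

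\subsubsection{Stability conditions}
We follow \cite{Br1}. Put $\bH=\{re^{i\pi\phi}: r>0,\ 0<\phi\leq1\}$. A
stability condition $\sigma=(Z,\cP)$ amounts to a heart $\cP((0,1])$,
called the \emph{heart of $\sigma$}, and a homomorphism $Z:K(\cT)\to\bC$
that sends the nonzero objects of this heart into $\bH$ and has the
Harder-Narasimhan property \cite[Proposition 5.3]{Br1}. The space of all
locally finite stability conditions is $\Stab(\cT)$. We assume no support
property.

\subsubsection{Actions}
Autoequivalences act on $\Stab(\cT)$ by the homeomorphisms
$\Psi(Z,\cP)=(Z\circ\Psi^{-1},\Psi\cP)$. For $t\in\bR$, the
\emph{rotation} of $\sigma$ by $t$ has central charge $e^{-i\pi t}Z$ and
heart $\cP((t,t+1])$. It is continuous in $t$, so it stays in the
connected component of $\sigma$.

\subsubsection{Hearts of finite length}\label{sec:U}
Suppose that a heart $\cA$ has finite length and simple objects
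$S_{1},\dots,S_{r}$. Let $U(\cA)\subset\Stab(\cT)$ be the set of stability
conditions with heart $\cA$. The values $Z(S_{j})\in\bH$ can be prescribed
freely, and they identify $U(\cA)$ with $\bH^{r}$ \cite[Section 5]{Br4}.
In particular, $U(\cA)$ is nonempty and connected.

\section{Hearts and $2$-Calabi-Yau categories}\label{sec:general}

\subsection{Pairs of hearts}

\begin{lem}\label{lem:ends}
 Let $\cA$ and $\cB$ be hearts, $\cS$ a set of objects of
 $\cA\cap\cB^{[a,b]}$, and $E\in\cS$. Suppose that
 $P=H^{a}_{\cB}(E)[-a]$ and $Q=H^{b}_{\cB}(E)[-b]$ are nonzero, and that
 \begin{itemize}
  \item[(a)] each nonzero $H^{i}_{\cA}(P)$ has a nonzero morphism to a
   member of $\cS$;
  \item[(b)] each nonzero $H^{j}_{\cA}(Q)$ has a nonzero morphism from a
   member of $\cS$;
  \item[(c)] each nonzero morphism $E\to H^{0}_{\cA}(Q)$ is injective in
   $\cA$.
 \end{itemize}
 Then $a=b$.
\end{lem}
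\begin{proof}
 Take the largest $i$ with $H^{i}_{\cA}(P)\neq0$. By (a) and
 \eqref{eq:hom}, $\Hom(P,S[-i])\neq0$ for some $S\in\cS$. Since
 $P\in\cB^{\leq a}$ and $S[-i]\in\cB^{\geq a+i}$, we get $i\leq0$.
 Similarly, take the smallest $j$ with $H^{j}_{\cA}(Q)\neq0$. By (b),
 $\Hom(S'[-j],Q)\neq0$ for some $S'\in\cS$. Since
 $S'[-j]\in\cB^{\leq b+j}$ and $Q\in\cB^{\geq b}$, we get $j\geq0$. Thus
 $P\in\cA^{\leq0}$ and $Q\in\cA^{\geq0}$.

 Truncation with respect to $\cB$ gives nonzero morphisms $f:P\to E$ and
 $g:E\to Q$. By \eqref{eq:hom}, $H^{0}_{\cA}(f)$ and $H^{0}_{\cA}(g)$ are
 nonzero. The latter is injective by (c), so $gf\neq0$. As
 $P\in\cB^{\leq a}$ and $Q\in\cB^{\geq b}$, this excludes $a<b$.
\end{proof}

\begin{cor}\label{cor:simple}
 Let $\cA$ and $\cB$ be hearts such that $\cA$ has finite length and
 $\cA\subset\cB^{[0,w]}$ with $w>0$. Then each simple object of $\cA$
 lies in $\cB^{[0,w-1]}$ or in $\cB^{[1,w]}$.
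\end{cor}
\begin{proof}
 When $\cS$ is the set of simple objects of $\cA$, conditions (a), (b),
 and (c) are automatic. So no simple object has nonzero $\cB$-cohomology
 in both degrees $0$ and $w$.
\end{proof}

\subsection{Rigid objects}
Now let $\cT$ be \emph{$2$-Calabi-Yau}: there are natural isomorphisms
$\Hom^{2}(F,E)\cong\Hom(E,F)^{*}$. An object $E$ is \emph{rigid} if
$\Hom^{1}(E,E)=0$.

\begin{lem}\label{lem:Mukai}
 Let $A\to E\xrightarrow{v}B\xrightarrow{e}A[1]$ be an exact triangle with
 $\Hom(A,B)=0$. If $E$ is rigid, then so are $A$ and $B$.
\end{lem}
\begin{proof}
 Let $\eta:B\to B[1]$. The composite $e[1]\circ\eta$ lies in
 $\Hom^{2}(B,A)\cong\Hom(A,B)^{*}=0$, so $\eta=v[1]\circ\xi$ for some
 $\xi:B\to E[1]$. Since $E$ is rigid, $\xi\circ v=0$, so
 $\xi=\zeta\circ e$ for some $\zeta:A[1]\to E[1]$. Finally,
 $v[1]\circ\zeta\in\Hom(A[1],B[1])=0$. Hence $\eta=0$. The same argument
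 in the opposite category treats $A$.
\end{proof}

\begin{cor}\label{cor:rigid}
 If $E$ is rigid, then $H^{i}_{\cA}(E)$ is rigid for every heart $\cA$ and
 every $i$.
\end{cor}
\begin{proof}
 Apply Lemma \ref{lem:Mukai} to the truncation triangle
 $\tau_{\leq i}E\to E\to\tau_{>i}E$, and then to
 $\tau_{<i}E\to\tau_{\leq i}E\to H^{i}_{\cA}(E)[-i]$.
\end{proof}

\section{Cotangent bundle of $\bP^{1}$}\label{sec:cot}
Let $X$ be the total space of the cotangent bundle of $\bP^{1}$, with zero
section $C$. From here on, $\cT\subset D^{b}(\Coh X)$ is the full
subcategory of complexes whose cohomology sheaves are supported on $C$.
The sheaves in $\cT$ form a heart $\Coh_{C}(X)$. Since $\omega_{X}$ is
trivial and $C$ is proper, $\cT$ is $2$-Calabi-Yau by Serre duality.

\subsection{Line bundles on the zero section}
Put $L_{n}=\cO_{C}(n)$. These sheaves are rigid, because
$H^{1}(C,\cO_{C})=0$ and the normal bundle $\cO_{C}(-2)$ has no nonzero
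sections.

\begin{lem}\label{lem:sheaf}
 Let $F\in\Coh_{C}(X)$ be nonzero and rigid. Then $\Hom(F,L_{n})\neq0$ for
 some $n$, $\Hom(L_{m},F)\neq0$ for some $m$, and each nonzero morphism
 $L_{0}\to F$ is injective.
\end{lem}
\begin{proof}
 Let $T\subset F$ be the largest subsheaf of finite length. Since
 $\Hom(T,F/T)=0$, Lemma \ref{lem:Mukai} shows that $T$ is rigid. The Euler
 form $\chi$ vanishes on pairs of skyscraper sheaves, so
 $0=\chi(T,T)=2\dim\Hom(T,T)$. Thus $T=0$. The last assertion follows,
 because the proper quotients of $L_{0}$ have finite length.

 Let $\cI$ be the ideal of $C$. As $T=0$, the support of $F$ is all of
 $C$. By Nakayama's lemma, $F/\cI F$ has positive rank on $C$, so it maps
 onto some $L_{n}$. The last nonzero term of
 $F\supset\cI F\supset\cI^{2}F\supset\cdots$ is a coherent sheaf on $C$,
 so it receives a nonzero morphism from $L_{m}$ for $m\ll0$.
\end{proof}

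\begin{cor}\label{cor:line}
 Let $\cB$ be a heart with $L_{n}\in\cB^{[a,b]}$ for all $n\in\bZ$. If
 $H^{a}_{\cB}(L_{0})$ and $H^{b}_{\cB}(L_{0})$ are nonzero, then $a=b$.
\end{cor}
\begin{proof}
 In Lemma \ref{lem:ends}, take $\cA=\Coh_{C}(X)$,
 $\cS=\{L_{n}\}_{n\in\bZ}$, and $E=L_{0}$. By Corollary \ref{cor:rigid}
 for $\cB$, the objects $P$ and $Q$ are rigid. By the same corollary for
 $\cA$, so are their cohomology sheaves. Lemma \ref{lem:sheaf} now gives
 (a), (b), and (c).
\end{proof}

\subsection{Hearts and autoequivalences}
The McKay equivalence \cite[Theorems 1.4 and 2.3]{KV} identifies
$D^{b}(\Coh X)$ with the bounded derived category of $\bZ_{2}$-equivariant
coherent sheaves on $\bC^{2}$, where $\bZ_{2}$ acts by $\pm1$. It matches
$L_{0}$ and $L_{-1}[1]$ with the skyscraper sheaves at the origin carrying
the trivial and the sign character, and $\cT$ with the complexes supported
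at the origin. Hence $\cT$ has a heart $\cA_{0}$ of finite length whose
simple objects are $L_{0}$ and $L_{-1}[1]$. Tensoring with the sign
character gives an autoequivalence $\iota$ of $\cT$ that exchanges these
two objects, and so preserves $\cA_{0}$.

Let $\cO_{X}(n)$ be the pullback of $\cO_{\bP^{1}}(n)$, and let $G$ be the
group of autoequivalences generated by $[1]$, $\iota$, and
$-\otimes\cO_{X}(1)$. The heart $\cA_{n}=\cA_{0}\otimes\cO_{X}(n)$ is the
extension closure of its simple objects $L_{n}$ and $L_{n-1}[1]$. The
Euler sequences $0\to L_{n-1}\to L_{n}^{\oplus2}\to L_{n+1}\to0$ give
exact triangles
\[
 L_{n}^{\oplus2}\to L_{n+1}\to L_{n-1}[1],\qquad
 L_{n}\to L_{n-2}[1]\to L_{n-1}[1]^{\oplus2}.
\]
Therefore
\begin{equation}\label{eq:Euler}
 L_{n+1},\ L_{n-2}[1]\in\cA_{n}.
\end{equation}

\begin{prop}\label{prop:hearts}
 For every heart $\cB$ of $\cT$, there is $\Psi\in G$ such that
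 $\Psi(\cB)$ either equals $\cA_{0}$ or contains $L_{n}$ for all
 $n\in\bZ$.
\end{prop}
\begin{proof}
 Let $w\geq0$ be the least integer such that
 $\cA_{0}\subset\Psi(\cB)^{[0,w]}$ for some $\Psi\in G$. It exists because
 $\cA_{0}$ is the extension closure of two objects and $G$ contains the
 shifts. Replace $\cB$ by $\Psi(\cB)$. If $w=0$, then $\cB=\cA_{0}$, so
 assume $w>0$.

 Suppose that $L_{n}$ and $L_{n-1}[1]$ lie in $\cB^{[0,w]}$. By Corollary
 \ref{cor:simple} for $\cA_{n}$, each of them lies in $\cB^{[0,w-1]}$ or
 in $\cB^{[1,w]}$. Neither subcategory contains both, since it would then
 contain $\cA_{n}=\cA_{0}\otimes\cO_{X}(n)$, against the minimality of
 $w$. So each subcategory contains exactly one of the two objects. As
 $L_{n-1}[1]\in\cB^{[0,w-1]}$ means $L_{n-1}\in\cB^{[1,w]}$, we obtain:
 \begin{equation}\label{eq:step}
  \text{if }L_{n},L_{n-1}[1]\in\cB^{[0,w]},\text{ then }\
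  L_{n-1}\in\cB^{[1,w]}\iff L_{n}\in\cB^{[1,w]}.
 \end{equation}

 The hypothesis of \eqref{eq:step} holds for $n=0$. Replacing $\cB$ by
 $\iota(\cB)$ if necessary, we may assume that the simple object of
 $\cA_{0}$ lying in $\cB^{[1,w]}$ is $L_{0}$. Then
 $L_{-1},L_{0}\in\cB^{[1,w]}$.

 Suppose that $L_{n-1},L_{n}\in\cB^{[1,w]}$ for some $n$. Then
 $\cB^{[0,w]}$ contains $L_{n-1}$, $L_{n}$, $L_{n-1}[1]$, and $L_{n}[1]$.
 So it contains $\cA_{n}$, and by \eqref{eq:Euler} also $L_{n+1}$ and
 $L_{n-2}[1]$. Hence \eqref{eq:step} applies to $n+1$ and to $n-1$, and
 gives $L_{n+1},L_{n-2}\in\cB^{[1,w]}$. By induction,
 $L_{n}\in\cB^{[1,w]}$ for all $n\in\bZ$.

 If $H^{w}_{\cB}(L_{0})$ were zero, we would have
 $\cA_{0}\subset\cB^{[0,w-1]}$. If $H^{1}_{\cB}(L_{0})$ were zero, we
 would have $\cA_{1}\subset\cB^{[1,w]}$. Both contradict the minimality of
 $w$. So Corollary \ref{cor:line} gives $w=1$, and the heart $\cB[-1]$
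 contains every $L_{n}$.
\end{proof}

\subsection{Connectedness}
By Section \ref{sec:U}, $U(\cA_{0})$ lies in a single connected component
$\Sigma$ of $\Stab(\cT)$.

\begin{lem}\label{lem:invariant}
 The group $G$ preserves $\Sigma$.
\end{lem}
\begin{proof}
 Autoequivalences permute the components. The shift acts as a rotation,
 and $\iota$ preserves $U(\cA_{0})$. Tensoring with $\cO_{X}(1)$ maps
 $U(\cA_{0})$ onto $U(\cA_{1})$, so it remains to see that $U(\cA_{1})$
 meets $\Sigma$.

 Take $(Z,\cP)\in U(\cA_{0})$ with $Z(L_{0})=i$ and $Z(L_{-1}[1])=-1$.
 Then $\cA_{0}=\cP([\frac12,1])$, and $\cP(\frac12)$ is the extension
 closure of $L_{0}$. Since $L_{1}\in\cA_{0}$ and $\Hom(L_{1},L_{0})=0$, we
 have $L_{1}\in\cP((\frac12,1])$. Thus the heart $\cP((\frac12,\frac32])$
 contains $L_{1}$ and $L_{0}[1]$, and so equals $\cA_{1}$. The rotation of
 $(Z,\cP)$ by $\frac12$ therefore lies in $U(\cA_{1})\cap\Sigma$.
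\end{proof}

Put $\delta=[L_{0}]+[L_{-1}[1]]\in K(\cT)$. The classes $[L_{0}]$ and
$\delta$ generate $K(\cT)$, and $[L_{n}]=[L_{0}]+n\delta$ by the Euler
sequences. Each generator of $G$ sends $\delta$ to $\pm\delta$.

\begin{thm}\label{thm:main}
 The stability manifold $\Stab(\cT)$ is connected.
\end{thm}
\begin{proof}
 Let $\sigma=(Z,\cP)\in\Stab(\cT)$. To prove $\sigma\in\Sigma$, we may
 rotate $\sigma$ and, by Lemma \ref{lem:invariant}, move it by $G$. First
 rotate so that $Z(\delta)\in i\bR$; this condition is preserved by $G$.
 By Proposition \ref{prop:hearts}, we may then assume that the heart $\cB$
 of $\sigma$ equals $\cA_{0}$ or contains every $L_{n}$.

 Suppose that $\cB$ contains every $L_{n}$. Then
 $\img Z(L_{0})+n\img Z(\delta)\geq0$ for all $n\in\bZ$, so
 $Z(\delta)=0$ and $Z(K(\cT))=\bZ\cdot Z(L_{0})$. Hence the central charge
 of any nonzero object of $\cB$ is a positive integer multiple of
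 $Z(L_{0})=Z(L_{1})$. It follows that $L_{0}$ and $L_{1}$ are simple in
 $\cB$. This is impossible, since they are not isomorphic and
 $\Hom(L_{0},L_{1})\neq0$.

 Therefore $\cB=\cA_{0}$, and $\sigma\in U(\cA_{0})\subset\Sigma$.
\end{proof}

\end{document}
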